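\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof that spinning rays land or diverge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\emph{Spinning} deforms a hyperbolic rational map by dragging one critical
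point repeatedly around a closed curve on the quotient torus of an
attracting basin. Pilgrim and Tan Lei \cite{PT} proved that the resulting
ray in moduli space either lands or tends to infinity, and that the landing
point is determined by the homotopy class of the curve. We give a short
proof of this theorem, under weaker hypotheses. It has two ingredients. The
first is a rigidity property of the hyperbolic maps on the ray, which comes
from the $\lambda$-lemma. The second is Montel's theorem, applied to two
explicit families of maps. No Teichm\"uller theory is used, and we never
have to show that a limit of conjugacies is nonconstant.

\subsection{Definition of spinning}

We recall the construction of \cite{PT} in the setting of their theorem.

\head{Notation.}
Let $f$ be a hyperbolic rational map of degree $d\ge2$, with a fixed point
$a$ of multiplier $\lambda$, where $0<|\lambda|<1$. Let $\BB$ be the full
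basin of $a$ and $\phi:\BB\to\C$ its K\"onigs function, so that
$\phi\circ f=\lambda\phi$. Two points of $\BB$ have the same grand orbit
exactly when their $\phi$-values differ by a factor in $\lambda^{\Z}$. We
write $\Delta_\rho=\{|w|<\rho\}$ and $\Delta=\Delta_1$.

\head{The quotient torus.}
Let $\pi:\C^*\to T=\C^*/\lambda^{\Z}$ be the projection. Each critical point
$b\in\BB$ with infinite forward orbit determines a \emph{puncture}
$\pi(\phi(b))\in T$. Fix one such critical point $c$, the \emph{spun
critical point}, and denote its puncture by $c$ as well. Let $S^\sharp$ be
$T$ with all the other punctures removed.

\head{Input data.}
Let $A\subset S^\sharp$ be an annulus with real-analytic boundary whose
oriented core curve $\gamma$ passes through $c$. Let
$p_A:\{|\Imag\zeta|<2l\}\to A$ be the conformal universal covering with deck
group $\Z$ such that $p_A(0)=c$ and $\gamma(t)=p_A(t)$ for $0\le t\le1$. It
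extends holomorphically, with nonzero derivative, to the closed strip. Let
$\ell$ be the lift of $p_A$ to $\C^*$ with $\ell(0)=\phi(c)$.

\head{The deformation.}
Put $\beta(y)=\min(1,\,2-|y|/l)$. Let $v$ be the vector field on $T$ which
equals $(p_A)_*\big(\beta(\Imag\zeta)\,\partial/\partial\Real\zeta\big)$ on
$A$ and vanishes elsewhere. It is Lipschitz. Its flow lifts to $\C^*$ and
extends to a flow $(k_t)_{t\in\R}$ of quasiconformal homeomorphisms of $\C$
which commute with $w\mapsto\lambda w$. The map $k_t$ is the identity off
$\pi^{-1}(A)$, and
\begin{equation}\label{eq:flow}
k_t(\ell(\zeta))=\ell\big(\zeta+t\,\beta(\Imag\zeta)\big).
\end{equation}
Let $H_t$ be a quasiconformal homeomorphism of $\IP^1$ whose Beltrami
coefficient is that of $k_t\circ\phi$ on $\BB$ and is zero elsewhere. This
coefficient is $f$-invariant, so $f_t=H_t\circ f\circ H_t^{-1}$ is rational.
The \emph{spinning ray} is the path
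\[
\sigma:[0,\infty)\to\Rat_d/\Aut(\IP^1),\qquad \sigma(t)=[f_t].
\]

\subsection{Main results}

\noindent\textbf{Standing assumptions.}
\begin{enumerate}
\item[\textbf{S1.}] The point $c$ is the only critical point in its grand
orbit, but it is not the only critical point in $\BB$.
\item[\textbf{S2.}] The curve $\gamma$ points outward:
$\ell(\zeta+1)=\lambda^{-1}\ell(\zeta)$.
\end{enumerate}
Assumption S2 is the intersection number condition A2 of \cite{PT}, and S1
follows from their condition A3. (All numbering in \cite{PT} refers to the
arXiv version.)

\begin{thm}[Lands or diverges]\label{thm:main}
Let $f$ be a hyperbolic rational map all of whose critical points have
infinite forward orbit, and assume S1 and S2. As $t\to+\infty$, either
$\sigma(t)$ converges in $\Rat_d/\Aut(\IP^1)$, or it eventually leaves every
compact set. Which of these occurs, and the limit in the first case, depend
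only on $f$ and the class of $\gamma$ in $\pi_1(S^\sharp,c)$.
\end{thm}

\begin{thm}[Lands for polynomials]\label{thm:poly}
Let $f$ be a hyperbolic polynomial with connected Julia set, all of whose
finite critical points have infinite forward orbit, and assume S1 and S2.
Then the spinning ray converges in $\Poly_d/\Aut(\C)$, and it still does so
if the critical points are marked. The limit depends only on $f$ and the
class of $\gamma$ in $\pi_1(S^\sharp,c)$.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{PT}. There it is
assumed in addition that all the critical grand orbits are distinct, that
the immediate basin of $a$ contains a second critical point which is
\emph{visible} with respect to $\gamma$, and, for rational maps, that the
critical points are simple. We neither use nor reprove the finer description
of the limits given in \cite{PT}.

The plan of showing that the limit points of a ray solve an equation with
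isolated solutions goes back to Douady and Hubbard \cite{DH}, and it is also
the plan of \cite{PT}. From \cite{PT} we take two further ideas: freezing
the multipliers and the linearized positions of the other critical points,
and passing to a limit along an invariant strip. An argument related to the
latter appears in \cite{De}. The holomorphic motion in \S\ref{sec:X} is a
simple case of those constructed in \cite{MSS} and \cite{McS}, and the
isotopy in \S\ref{sec:homotopy} is a form of Birman's point-pushing
\cite{Bi}. For the convergence of pinching deformations, proved by other
methods, see \cite{CT}.

\subsection{Outline of paper}

The proof of Theorem \ref{thm:main} has five steps.

Step 1. The ray lifts to an analytic set $X$ of marked maps
(\S\ref{sec:X}).

Step 2. At points \emph{of the ray}, the position of the spun critical point
determines the map locally, so $X$ has dimension at most one there
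(\S\ref{sec:X}).

Step 3. Every limit point lies in $X$ and satisfies one of three equations,
none of which holds on the ray (\S\ref{sec:limits}).

Step 4. Limit points are therefore isolated, and so a ray that has one
converges to it (\S\ref{sec:landing}).

Step 5. By Step 2, homotopic curves give rays that agree at every integer
time (\S\ref{sec:homotopy}).

The saving comes from asking very little of $X$ at the limit. In \cite{PT}
the corresponding set is shown to be a Riemann surface, by two
quasiconformal constructions of local sections. Placing the limits on that
surface then requires a persistence theorem for the limiting dynamics, which
uses visibility. Here $X$ is allowed to be singular and critical points are
allowed to collide. The collapse that visibility prevents is just one of the
three equations. Finally, Step 5 replaces an argument in the fibers of a map
between Teichm\"uller spaces.

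Polynomials are treated in \S\ref{sec:poly}. The textbook facts (F1)--(F4)
that we use are stated in the appendix. No result of \cite{PT} is used.

\section{Construction of $X$}\label{sec:X}

Until \S\ref{sec:poly}, the map $f$ is as in Theorem \ref{thm:main}. We
conjugate it so that $0,1,\infty$ are repelling periodic points, of common
period $q$ say. Any three such points will do for now; a particular choice
is made in \S\ref{sec:landing}. From here on $H_t$ is normalized to fix
$0,1,\infty$.

\subsection*{Marked maps}

Let $c_0=c,c_1,\dots,c_N$ be the distinct critical points of $f$, with
multiplicities $d_0,\dots,d_N$. Choose one point on each attracting cycle,
and call these points $a_0=a,a_1,\dots,a_M$. Let $a_i$ have period $p_i$ and
multiplier $\lambda_i$. No critical point is periodic, so $\lambda_i\ne0$.
For each $j$, let $m_j\ge0$ be the least integer such that $f^{m_j}(c_j)$
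lies in the basin of some $a_i$ under $f^{p_i}$, and call this index $i(j)$.

A \emph{marked map} $x$ consists of a map $F\in\Rat_d$ and points
$c_j(x)\in\IP^1$, $a_i(x)\in\C$, such that
\begin{itemize}
\item $0,1,\infty$ are repelling fixed points of $F^q$;
\item the critical divisor of $F$ is $\sum_j d_j\,[c_j(x)]$;
\item $a_i(x)$ is a fixed point of $F^{p_i}$ with multiplier $\lambda_i$.
\end{itemize}
The marked maps form an analytic set $\MM$ in
$\Rat_d\times(\IP^1)^{N+1}\times\C^{M+1}$. For $x\in\MM$ put
\[
\phi_{i,x}(z)=\lim_{n\to\infty}\lambda_i^{-n}\big(F^{np_i}(z)-a_i(x)\big),
\qquad
w_j(x)=\phi_{i(j),x}\big(F^{m_j}(c_j(x))\big).
\]
Here $\phi_{i,x}$ is the K\"onigs function on the basin of $a_i(x)$ under
$F^{p_i}$. By (F1), each $w_j$ is defined on an open subset of $\MM$ and is
holomorphic there. For $f$ itself, with its given marking, we write $\phi_i$
for $\phi_{i,x}$ and $\omega_j$ for $w_j(x)$. We may take $\phi=\phi_0$, so
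that $\omega_0=\phi(c)$. The critical orbits of $f$ are infinite, so
$\omega_j\ne0$ for all $j$.

\head{Definition of $X$.}
A marked map $x$ belongs to $X$ if $w_1,\dots,w_N$ are defined at $x$ and
there are numbers $\kappa_0,\dots,\kappa_M\in\C$, \emph{possibly zero}, with
\[
w_j(x)=\kappa_{i(j)}\,\omega_j\qquad(1\le j\le N).
\]
Nothing is required of the spun critical point.

Each index $i$ equals $i(j)$ for some $j\ge1$. This follows from S1 if $i=0$
and from (F1) otherwise. So $X$ is a closed analytic subset of the open set
where $w_1,\dots,w_N$ are defined, and the $\kappa_i$ are holomorphic
functions on $X$. Wherever $w_0$ is defined and $\kappa_0\neq0$, we record
the position of the spun critical point by the holomorphic function
\[
u=w_0/\kappa_0 .
\]

\subsection*{Lifting the ray}

Let $\KK$ be the group of quasiconformal homeomorphisms of $\C$ which
commute with $w\mapsto\lambda w$ and fix $\omega_j$ whenever $j\ge1$ and
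$i(j)=0$. We give it the topology of locally uniform convergence. By S1 the
corresponding punctures lie outside $A$, so $k_t\in\KK$.

For any $k\in\KK$, define $H_k$ and $f_k=H_k\circ f\circ H_k^{-1}$ as before,
with $k$ in place of $k_t$ and with $H_k$ fixing $0,1,\infty$. Let $x_k$ be
$f_k$ with the marked points $H_k(c_j)$ and $H_k(a_i)$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item For $k\in\KK$ we have $x_k\in X$, all $\kappa_i(x_k)$ are nonzero, and
$u(x_k)=k(\omega_0)$.
\item The point $x_k$ varies continuously along any path in $\KK$ with
locally bounded dilatation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the choice of $H_k$, the functions
\begin{equation}\label{eq:lin}
k\circ\phi\circ H_k^{-1}\quad(i=0),\qquad
\phi_i\circ H_k^{-1}\quad(i\ne0)
\end{equation}
are holomorphic. The $i$th one is injective near $H_k(a_i)$ and conjugates
$f_k^{p_i}$ to multiplication by $\lambda_i$. So the multiplier is again
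$\lambda_i$, and $\phi_{i,x_k}$ is this function times a nonzero constant
$\kappa_i$. Evaluating at the points $H_k(f^{m_j}(c_j))$ gives (1).

(2) Let $k^{(n)}\to k$ with bounded dilatation. By (F2), it suffices to show
that any subsequential limit $H$ of the $H_{k^{(n)}}$ equals $H_k$. Passing
to the limit in \eqref{eq:lin}, we see that $k\circ\phi\circ H^{-1}$ is
holomorphic on $H(\BB)$. Likewise $H$ is conformal on the other basins. The
Julia set has zero area by (F1), so $H$ and $H_k$ have the same Beltrami
coefficient. Both fix $0,1,\infty$, so they are equal.
\end{proof}

Thus $x(t)=x_{k_t}$ is a continuous path in $X$ which lifts $\sigma$, and
$u(x(t))=\ell(t)$.

\subsection*{Rigidity}

\begin{prop}[The spun point determines the map]\label{prop:rigid}
For every $k\in\KK$, the point $x_k$ is isolated in the level set
$Y=\{x\in X: u(x)=u(x_k)\}$. In particular $\dim_{x_k}X\le1$.
\end{prop}

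\begin{proof}
The second assertion follows from the first by (F4). Suppose the first
fails. By (F4), $Y$ contains a nonconstant holomorphic disk $s\mapsto y_s$,
$s\in\Delta$, lying as close to $x_k$ as we please. Let $F_s$ be the
underlying maps. We may assume that all $\kappa_i(y_s)$ are nonzero, and
that the $a_i(y_s)$ have exact periods $p_i$ and lie on distinct cycles.
These cycles attract all the critical points. So $F_s$ is hyperbolic, and
their basins fill its Fatou set.

After shrinking the disk, we can find $\rho>0$ such that
$\phi_{i,y_s}/\kappa_i(y_s)$ has a univalent inverse branch $\theta_{i,s}$
on $\Delta_\rho$, holomorphic in $s$, with $\theta_{i,s}(0)=a_i(y_s)$. It
satisfies $F_s^{p_i}(\theta_{i,s}(w))=\theta_{i,s}(\lambda_iw)$.

The numbers $w_j(y_s)/\kappa_{i(j)}(y_s)$ do not depend on $s$. For $j\ge1$
this is the definition of $X$, and for $j=0$ it is the definition of $Y$.
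Let $E_i$ be the countable set obtained by multiplying those with $i(j)=i$
by all integer powers of $\lambda_i$. If $w\in\Delta_\rho\setminus E_i$,
then for every $s$ the point $\theta_{i,s}(w)$ lies on no critical orbit of
$F_s$. So for each $n\ge0$ the equation
\begin{equation}\label{eq:motion}
F_s^n(z)=\theta_{i,s}(w)
\end{equation}
has only simple roots. Its solutions form $d^n$ holomorphic functions
$z:\Delta\to\IP^1$, no two of which ever meet.

Consider these functions for all triples $(i,n,w)$ at once. We claim that
two of them which agree at one value of $s$ are identical. Following the
orbit of the common value shows that their triples $(i,n,w)$ and
$(i',n',w')$ satisfy $i=i'$ and $n\equiv n'\pmod{p_i}$. A solution for
$(i,n,w)$ is also a solution for $(i,n+p_i,\lambda_iw)$, so we may assume
$n=n'$. Then $w=w'$ because $\theta_{i,s}$ is injective, and the claim
follows.

Hence $h_s(z(0))=z(s)$ defines a holomorphic motion, and
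$h_s\circ F_0=F_s\circ h_s$. Its domain is the Fatou set of $F_0$ minus a
countable set, which is dense in $\IP^1$. By the $\lambda$-lemma (F3), $h_s$
extends to a quasiconformal conjugacy on $\IP^1$. Near $a_i(y_0)$ it equals
$\theta_{i,s}\circ\theta_{i,0}^{-1}$, as we see by taking $n=0$ in
\eqref{eq:motion}. Being a conjugacy, it is then conformal on the whole
Fatou set. The Julia set has zero area, so $h_s$ is a M\"obius map by (F2).

For $z\in\{0,1,\infty\}$, the point $h_s(z)$ is a fixed point of $F_s^q$
which moves continuously and equals $z$ at $s=0$. Since $z$ is a simple
fixed point of every $F_s^q$, we have $h_s(z)=z$. So $h_s=\id$ and
$F_s=F_0$. A map has only finitely many markings, so $y_s$ is constant, a
contradiction.
\end{proof}

\section{Limits of spinning}\label{sec:limits}

In this section we find the equations satisfied by a limit point of the ray.

The function $|\lambda|^{\Real\zeta}|\ell(\zeta)|$ is continuous and positive
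on the closed strip, and it is $1$-periodic by S2. So it is bounded above and
away from zero. Together with \eqref{eq:flow}, this gives a constant $C\ge1$
such that
\begin{equation}\label{eq:out}
|k_{-t}(w)|\le C|w|\quad(t\ge0,\ w\in\C),
\qquad\text{and}\qquad
\ell(t)\to\infty\quad(t\to+\infty).
\end{equation}

Choose $\rho>0$ such that each $\phi_i$ has a univalent inverse branch
$\theta_i$ on $\Delta_\rho$ with $\theta_i(0)=a_i$. Let
\[
\Sigma=\{\zeta:\ \Real\zeta<1,\ |\Imag\zeta|<l\},
\]
and fix an integer $r$ so large that
$\lambda^r\ell(\Sigma)\subset\Delta_\rho$ and
$f^r(c)=\theta_0(\lambda^r\omega_0)$. Let $Z$ be the set of those $x\in X$,
with underlying map $F$, for which at least one of the following holds:
\begin{enumerate}
\item[(i)] $F^{r+1}(c_0(x))=F^r(c_0(x))$;
\item[(ii)] $F$ has a fixed point of multiplier $1$;
\item[(iii)] $\kappa_0(x)=0$.
\end{enumerate}
Condition (ii) is the vanishing of a discriminant, so $Z$ is a closed
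analytic subset of $X$. No point $x(t)$ lies in $Z$, because $c$ has an
infinite orbit, $f_t$ is hyperbolic, and $\kappa_0(x(t))\ne0$.

\begin{prop}[Limits satisfy an equation]\label{prop:limit}
If $t_n\to+\infty$ and $x(t_n)\to x_\infty$ in $\MM$, then $x_\infty\in Z$.
\end{prop}

\begin{proof}
Let $g$ be the map underlying $x_\infty$.

\head{The other critical points.}
For $t\ge0$, the first part of \eqref{eq:out} lets us define
\[
\theta_{0,t}=H_t\circ\theta_0\circ k_{-t},\qquad
\theta_{i,t}=H_t\circ\theta_i\quad(i\ne0)
\]
on the fixed disk $\Delta_{\rho/C}$. These maps are inverse branches of the
functions \eqref{eq:lin} for $k=k_t$, so they are holomorphic. They omit
$0,1,\infty$, which lie in the Julia set of $f_t$. By Montel's theorem they
form an equicontinuous family.

Let $j\ge1$ and $i=i(j)$. For all large $\nu$ we have
$f^{m_j+\nu p_i}(c_j)=\theta_i(\lambda_i^\nu\omega_j)$. If $i=0$, then
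$k_{-t}$ fixes $\lambda^\nu\omega_j$. Applying $H_t$, we therefore get
\[
f_t^{\,m_j+\nu p_i}\big(c_j(x(t))\big)=\theta_{i,t}(\lambda_i^\nu\omega_j)
\qquad\text{for all }t\ge0 .
\]
As $\nu\to\infty$, the right side tends to $\theta_{i,t}(0)=a_i(x(t))$,
uniformly in $t$. Hence
$g^{m_j+\nu p_i}(c_j(x_\infty))\to a_i(x_\infty)$. So $w_1,\dots,w_N$ are
defined at $x_\infty$, and by continuity $x_\infty\in X$.

\head{The spun critical point.}
Define $\psi_t:\Sigma\to\IP^1\setminus\{0,1,\infty\}$ by
\[
\psi_t(\zeta)=H_t\big(\theta_0(\lambda^r\ell(\zeta))\big).
\]
The map $\ell$ is injective by S2, and $k_t$ is conformal on
$\ell(\{|\Imag\zeta|<l\})$ by \eqref{eq:flow}. So $\psi_t$ is univalent. It
satisfies
\[
f_t(\psi_t(\zeta))=\psi_t(\zeta-1),\qquad
\psi_t(0)=f_t^r\big(c_0(x(t))\big).
\]
By Montel's theorem, a subsequence of the $\psi_{t_n}$ converges to a map
$\psi$ with $g(\psi(\zeta))=\psi(\zeta-1)$ and
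$\psi(0)=g^r(c_0(x_\infty))$. If $\psi$ is constant, then (i) holds.

Otherwise, by Hurwitz's theorem, $\psi$ is univalent and omits $0,1,\infty$.
The connected open set $\psi(\Sigma)$ is forward invariant, so it lies in an
invariant Fatou component $\Omega$ of $g$. The orbit
$g^\nu(\psi(0))=\psi(-\nu)$ never returns to a small neighborhood of
$\psi(0)$, so $\Omega$ is not a rotation domain. By (F1), either (ii) holds,
or $c_0(x_\infty)$ is attracted to an attracting fixed point $e$ of $g$.

In the last case, for large $n$ the point $c_0(x(t_n))$ is attracted under
$f_{t_n}$ to the continuation of $e$. That continuation must be
$a_0(x(t_n))$, so $e=a_0(x_\infty)$. Thus $w_0$ is defined and continuous
near $x_\infty$. Since
\[
w_0(x(t_n))=\kappa_0(x(t_n))\,\ell(t_n)
\qquad\text{and}\qquad \ell(t_n)\to\infty,
\]
we conclude that $\kappa_0(x_\infty)=0$, which is (iii).
\end{proof}

\noindent\textbf{Remark.}
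Suppose that $c$ is the only critical point in the immediate basin of $a$, a
case excluded in \cite{PT}. The immediate basin of $a_0(x_\infty)$ contains
a critical point. This persists under perturbation, so that point is
$c_0(x_\infty)$, and the last paragraph of the proof gives (iii). The limit
is then hyperbolic, and the other critical points of the basin eventually
land on the attracting fixed point.

\section{Proof of Theorem \ref{thm:main}: landing}\label{sec:landing}

Suppose that $\sigma(t)$ does not eventually leave every compact set. We
show that it converges.

\head{Choice of normalization.}
The projection from $\Rat_d$ to moduli space is open, so every compact set
in moduli space is covered by the image of a compact set in $\Rat_d$. Hence
there are times $t_n\to+\infty$, and maps $G_n$ differing from $H_{t_n}$ by
postcomposition with M\"obius maps, such that $G_n\circ f\circ G_n^{-1}$
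converges to some $g\in\Rat_d$.

Pick three repelling periodic points of $g$, of common period $q$. They
persist under perturbation, so they are limits of $G_n$-images of repelling
fixed points of $f^q$. There are only finitely many such fixed points, so
along a subsequence the same three occur for all $n$. We take these as the
points $0,1,\infty$ of \S\ref{sec:X}.

The M\"obius maps $H_{t_n}\circ G_n^{-1}$ now converge in $\Aut(\IP^1)$,
because they send three points with distinct limits to $0,1,\infty$. So
$f_{t_n}$ converges to a conjugate of $g$ for which $0,1,\infty$ are
repelling. Along a further subsequence the marked points converge in
$\IP^1$. The points $a_i(x(t_n))$ do not tend to $\infty$, since their
multipliers are constant and $|\lambda_i|<1$. Thus the path $x(t)$ has a
limit point $x_\infty\in\MM$.

\head{Limit points are isolated.}
Let $X'$ be the union of those irreducible components of $X$ which meet the
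path $x(t)$. By (F4) this union is locally finite and closed in $X$. Each of
these components has dimension at most one, by Proposition \ref{prop:rigid}.
None is contained in $Z$, since the path avoids $Z$. So $X'\cap Z$ is
discrete, again by (F4). By Proposition \ref{prop:limit}, it contains every
limit point of the path in $\MM$.

\head{Conclusion.}
Let $D$ be a compact neighborhood of $x_\infty$ in $\MM$ containing no other
limit point. The boundary of $D$ in $\MM$ is compact and contains no limit
point, so $x(t)$ avoids it for all large $t$. The path is continuous and
visits the interior of $D$ at arbitrarily late times, so it eventually stays
in $D$. Since $D$ can be taken arbitrarily small, $x(t)\to x_\infty$. Hence
$\sigma(t)$ converges. \qed

\section{Proof of Theorem \ref{thm:main}: change of curve}
\label{sec:homotopy}

Let $(A_0,\gamma_0)$ and $(A_1,\gamma_1)$ be two choices of input data, with
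vector fields $v_0,v_1$ and spinning rays $\sigma_0,\sigma_1$. Each ray lands
or diverges. So the following statement completes the proof of Theorem
\ref{thm:main}.

\begin{prop}[Rays agree at integer times]\label{prop:homotopy}
If $[\gamma_0]=[\gamma_1]$ in $\pi_1(S^\sharp,c)$, then
$\sigma_0(n)=\sigma_1(n)$ for every integer $n\ge0$.
\end{prop}

\begin{proof}
Write the group $T$ additively, and use translations to identify its tangent
vectors with complex numbers. Let $\gamma_s(t)$, $(s,t)\in[0,1]^2$, be a
smooth homotopy from $\gamma_0$ to $\gamma_1$ through loops in $S^\sharp$
based at $c$. Choose a smooth function $\chi$ on $T$ with $\chi(0)=1$, whose
support is so small that $\chi(z-\gamma_s(t))=0$ whenever
$z\in T\setminus S^\sharp$. Put $v_s=(1-s)v_0+sv_1$ and
\[
v_{s,t}(z)=v_s(z)+\chi\big(z-\gamma_s(t)\big)
\Big(\partial_t\gamma_s(t)-v_s(\gamma_s(t))\Big).
\]
These fields are continuous in $(s,t)$, are uniformly Lipschitz in $z$, and
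vanish on $T\setminus S^\sharp$. For each $s$, the curve $\gamma_s$ is a
trajectory of the time-dependent field $v_{s,t}$. For $s=0$ and $s=1$ the
second term vanishes, because $\gamma_s$ is then already a trajectory of
$v_s$.

Lift the flow of $v_{s,t}$ to $\C^*$. Let $K_s$ be its time-one map,
extended by $K_s(0)=0$. The time-one maps on $T$ are uniformly
bi-Lipschitz, so $s\mapsto K_s$ is a path in $\KK$ with bounded dilatation.
The point $K_s(\omega_0)$ is the endpoint of the lift of $\gamma_s$ that
starts at $\omega_0$. By homotopy lifting and S2, it equals
$\lambda^{-1}\omega_0$.

By Lemma \ref{lem:lift}, $s\mapsto x_{K_s^n}$ is therefore a continuous path
in the level set $\{u=\lambda^{-n}\omega_0\}$. By Proposition
\ref{prop:rigid}, each of its points is isolated in that set, so the path is
constant. Its endpoints project to $\sigma_0(n)$ and $\sigma_1(n)$, because
$K_0^n$ and $K_1^n$ are the maps $k_n$ of the two spinning flows.
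\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Take all conjugacies to fix $\infty$. Then every $f_t$ is a polynomial with
connected Julia set. Such polynomials form a bounded family up to affine
conjugacy, by the following classical argument. If the polynomial is monic
and fixes $0$, then its filled Julia set has capacity one and contains $0$.
By Koebe's theorem this set lies in $\{|z|\le4\}$. It contains the finite
critical points, and these determine the polynomial. So the ray has a limit
point.

We now run \S\S\ref{sec:X}--\ref{sec:homotopy} with the following changes.
Marked maps are required to be polynomials. Only the finite critical points
and the finite attracting cycles are marked, and only $0$ and $1$ are
required to be repelling. The maps $\theta_{i,t}$ and $\psi_t$ still omit
$0,1,\infty$. In \S\ref{sec:landing} we pick two repelling periodic points
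instead of three. The points $a_i(x(t_n))$ cannot tend to the
superattracting point $\infty$, because $\lambda_i\ne0$.

In the proof of Proposition \ref{prop:rigid}, the motion must also be
defined on the basin of infinity. Each $F_s$ has connected Julia set, so its
inverse B\"ottcher map $b_s$ is a conformal isomorphism from
$\IP^1\setminus\overline\Delta$ onto that basin. These maps can be chosen to
depend holomorphically on $s$ \cite[\S9]{Mi}. Set $h_s=b_s\circ b_0^{-1}$ on
the basin of infinity. This is a conformal conjugacy fixing $\infty$, and
the rest of the argument is unchanged. \qed

\appendix

\section{Appendix: analytical facts}

\noindent\textbf{(F1) Rational dynamics}
(\cite[\S\S8, 16, 19]{Mi}, \cite[\S V.2]{CG}).
Lying in the basin of an attracting point is an open condition on the pair
(map, point). If the multiplier is nonzero, the K\"onigs function is jointly
holomorphic in this pair. The immediate basin of every attracting cycle
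contains a critical point. An invariant Fatou component is a Siegel disk, a
Herman ring, the immediate basin of an attracting (possibly superattracting)
fixed point, or a basin of a parabolic fixed point of multiplier $1$. If all
critical points are attracted to attracting cycles, that is, if the map is
hyperbolic, then the basins of these cycles fill the Fatou set and the Julia
set has zero area.

\head{(F2) Quasiconformal maps}(\cite{Ah}).
For each $K$, the $K$-quasiconformal homeomorphisms of $\IP^1$ fixing
$0,1,\infty$ form a compact set. Two quasiconformal homeomorphisms of
$\IP^1$ whose Beltrami coefficients agree almost everywhere differ by
postcomposition with a M\"obius map.

\head{(F3) The $\lambda$-lemma}(\cite{MSS}).
Let $U\subset\IP^1$ be dense. Let $h_s:U\to\IP^1$, $s\in\Delta$, be
injections such that $h_0=\id$ and $s\mapsto h_s(z)$ is holomorphic for each
$z\in U$. Then each $h_s$ extends to a quasiconformal homeomorphism of
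$\IP^1$, and the extension is continuous in $(s,z)$.

\head{(F4) Analytic sets}(\cite[Ch.~1]{Ch}).
By an analytic set we mean a subset $V$ of a complex manifold which, near
each of its points, is the common zero set of finitely many holomorphic
functions. Such a set is the locally finite union of its irreducible
components. Each component is closed in $V$ and has pure dimension, and its
proper closed analytic subsets have smaller dimension. We have $\dim_xV=0$
exactly when $x$ is isolated in $V$. Otherwise every neighborhood of $x$ in
$V$ contains a nonconstant holomorphic disk. If $u$ is holomorphic on $V$
near $x$, then $\dim_x\{u=u(x)\}\ge\dim_xV-1$.

\end{document}
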